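# Exact out-of-phase breathing modes of a strongly imbalanced unitary Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the linearized Landau–Boltzmann equation for the out-of-phase modes of a trapped, strongly imbalanced Fermi gas without truncating it to a finite set of moments. For a degenerate polaron cloud, the equation separates into finite matrix Pöschl–Teller problems at every collision rate. In an elongated trap, we prove that the longitudinal breathing mode is never critically damped. Its frequency stays between $\sqrt{8/5}$ and $2$ times the polaron trap frequency, and both constants are sharp. Its damping stays between $0.538$ and $0.791$ times the quasiparticle collision rate. We obtain the limiting damping rates, and that of the radial mode, in closed form. For the normal phase at finite polarization, we prove a lower bound on the damping of any oscillation that involves counterflow. The strong damping found by Hofmann *et al.* [Phys. Rev. A **97**, 033613 (2018)] is thus a property of the kinetic equation itself.

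## I. Introduction

The kinetic equation of a Fermi liquid can be solved exactly for stationary transport in a uniform system [1–3]. Accurate solutions for uniform systems are also available at finite frequency [4,5] and beyond the degenerate regime [6]. A trap makes the problem harder, because it couples position and momentum and makes the density inhomogeneous. Collisional damping in trapped gases is therefore usually computed by simulation or from a few phase-space moments.

The highly polarized unitary Fermi gas is a clean test case. As the polarization $P=(N_\uparrow-N_\downarrow)/(N_\uparrow+N_\downarrow)$ approaches one, each minority atom becomes a polaron of mass $m^*$ and energy $-\alpha E_F$, where $E_F$ is the local majority Fermi energy. The parameters are $\alpha\simeq0.61$ and $m^*/m\simeq1.20$ [7]. In a trap with frequencies $\omega_i$, a polaron oscillates at [8]

$$
\omega_i^*=\omega_i\sqrt{(1+\alpha)m/m^*}. \tag{1}
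$$

Nascimbène *et al.* [9] observed an out-of-phase longitudinal breathing mode and deduced $m^*$ by identifying its frequency at $P\to1$ with $2\omega_z^*$.

Bruun *et al.* [10] calculated the momentum relaxation rate of polarons from a displaced equilibrium distribution. Recati and Stringari [11] treated the collisionless breathing modes with a scaling ansatz, and Ref. [12] applied a moment method to the uniform imbalanced gas. The closest earlier work is by Hofmann, Chevy, Goulko, and Lobo [13], who solved the trapped kinetic equation with six moments per species. They reproduced the measured in-phase mode, but found the out-of-phase mode overdamped above $0.05\,T_F$, in conflict with its observation. Second-order moments are known to overestimate collisional effects in balanced gases [14,15], so the truncation could have been responsible for this conflict.

Here we remove the truncation. Section II A gives the exact solution for a degenerate polaron cloud at $P\to1$. Sections II B and II C apply it to the longitudinal and radial modes. Section II D gives damping bounds beyond this limit and discusses the experiment. The proofs are in the appendices.

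## II. Collective modes

We use the model of Ref. [13], with $\hbar=k_B=1$:

$$
\partial_t n_\sigma+\nabla_{\bf p}\varepsilon_\sigma\cdot\nabla_{\bf r}n_\sigma-\nabla_{\bf r}\varepsilon_\sigma\cdot\nabla_{\bf p}n_\sigma=-I_\sigma,\qquad
\varepsilon_\sigma=\frac{p^2}{2m_\sigma}+U_\sigma+V . \tag{2}
$$

Here $m_\uparrow=m$, $m_\downarrow=m^*$, and $V$ is the harmonic trap. The mean fields $U_\sigma$ are the density derivatives of the interaction energy density $-\alpha E_F(n_\uparrow)n_\downarrow$. The collision integral $I_\sigma$ describes $\uparrow\downarrow$ scattering with Pauli blocking and transition rate $2\pi f^2\delta(\Delta\varepsilon)$. The amplitude is $f=-2\pi^2\alpha/(mk_\uparrow)$ [10,13], where $k_\sigma$ denotes a local Fermi momentum.

Writing $\delta n_\sigma=n^{\rm eq}_\sigma(1-n^{\rm eq}_\sigma)\Phi_\sigma$ and linearizing gives

$$
\partial_t\Phi=-(L+C)A\Phi,\qquad (A\Phi)_\sigma=\Phi_\sigma+\delta U_\sigma/T. \tag{3}
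$$

The operator $L$ is the derivative along equilibrium trajectories, and $C$ is the linearized collision operator. We use the inner product

$$
(\Phi,\Psi)=\sum_\sigma\int\frac{d^3r\,d^3p}{(2\pi)^3}\,n^{\rm eq}_\sigma(1-n^{\rm eq}_\sigma)\Phi_\sigma^*\Psi_\sigma ,
$$

in which $L$ is anti-Hermitian, $A$ and $C$ are Hermitian, and $C\ge0$. A mode is a normalizable solution proportional to $e^{-st}$, with $s=\gamma\pm i\Omega$. The scale of $C$ is the collision rate of a polaron at its Fermi surface,

$$
\Gamma({\bf r})=\frac{f^2m^2m^*T^2}{8\pi}=\frac{\pi^3}{4}\alpha^2\frac{m^*}{m}\frac{T^2}{E_F({\bf r})}. \tag{4}
$$

This rate does not depend on the minority density, which is what makes an exact solution possible.

### A. Exact solution at large polarization

Let $E_{F\downarrow}$ be the minority Fermi energy at the trap center. In Secs. II A–II C we take the limit

$$
T\ll E_{F\downarrow}\ll E_F,\qquad \Gamma/\omega_i^*\ \text{arbitrary}. \tag{5}
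$$

At fixed $P$ and $\Gamma/\omega_i^*$ one has $T/E_F\propto N_\uparrow^{-1/6}$, so the first inequality holds in any sufficiently large cloud.

The second inequality is the limit $P\to1$ that underlies Eq. (1). The minority then does not disturb the majority, and Eq. (3) becomes block triangular. The majority block contains the in-phase modes at $2\omega_i$. The minority block, which describes polarons in an equilibrium Fermi sea, contains the out-of-phase modes.

With $\kappa=k_\downarrow/k_\uparrow$, the neglected mean-field feedback has relative size $\alpha^2(m^*/m)\kappa$. The variation of $\Gamma$ across the minority cloud is of order $\kappa^2$. We therefore set $A=1$ and take $\Gamma$ constant.

Let $E$ be the polaron energy measured from the bottom of its effective trap, and define

$$
x=\frac{E-E_{F\downarrow}}{T},\qquad X_i=\omega_i^*r_i\sqrt{\frac{m^*}{2E}},\qquad K_i=\frac{p_i}{\sqrt{2m^*E}} .
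$$

The point $({\bf X},{\bf K})$ lies on the unit sphere $S^5$, on which the phase-space measure is uniform. Streaming conserves $x$ and rotates the sphere:

$$
L=\sum_i\omega_i^*\left(K_i\partial_{X_i}-X_i\partial_{K_i}\right). \tag{6}
$$

The nondegenerate edge of the cloud occupies a fraction of order $(T/E_{F\downarrow})^{3/2}$ of the sphere and drops out in the limit (5).

Following Refs. [2,3], we Fourier transform in energy,

$$
\psi(\xi)=\frac1{\sqrt2\,\pi}\int dx\,e^{ix\xi/\pi}\frac{\Phi_\downarrow(x)}{2\cosh(x/2)} .
$$

Appendix A shows that the kinetic equation becomes

$$
\partial_t\psi=-\left[L+\Gamma\left(1-\partial_\xi^2-2\Lambda\,{\rm sech}^2\xi\right)\right]\psi , \tag{7}
$$

where $\Lambda$ multiplies the component with angular momentum $l$ in $\hat{\bf K}$ by $1/(2l+1)$.

Now $L$ is a generator of $SO(6)$, and $\Lambda$ is a function of the generators of the subgroup $SO(3)$ that rotates ${\bf K}$. Both therefore preserve each finite-dimensional space of spherical harmonics on $S^5$. **Equation (7) closes exactly in each degree**, with $L$ and $\Lambda$ constant matrices. Appendix B solves the resulting differential equations and gives a determinant whose zeros are all the modes with $\gamma<\Gamma$, for any trap anisotropy and collision rate.

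We will need the Pöschl–Teller operator

$$
H_\lambda=1-\partial_\xi^2-2\lambda\,{\rm sech}^2\xi .
$$

For $0<\lambda\le1$, its spectrum consists of the continuum $[1,\infty)$ and one bound state, proportional to ${\rm sech}^\nu\xi$, with eigenvalue

$$
h_\lambda=1-\nu^2,\qquad \nu=\tfrac12\left(\sqrt{1+8\lambda}-1\right). \tag{8}
$$

An energy-independent $\Phi$ corresponds to $\psi_0={\rm sech}\,\xi/\sqrt2$, the zero mode of $H_1$. Its squared overlap with the normalized bound state of $H_\lambda$ is

$$
Z_\lambda=\frac{{\rm B}\left(\frac{1+\nu}2,\frac12\right)^2}{2\,{\rm B}\left(\nu,\frac12\right)},
$$

where ${\rm B}$ is the beta function.

In the limit (5), the method of Ref. [13] keeps only $\psi_0$, and so replaces $H_\lambda$ by $\frac43(1-\lambda)$. For $\lambda=1/3$ this gives the rate $8\Gamma/9$, which agrees with Eq. (10) of Ref. [10].

### B. Longitudinal out-of-phase mode

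Let $\omega_x=\omega_y=\omega_r$. The breathing modes lie in the span of five harmonics of degree two:

$$
\begin{gathered}
e_1=\sqrt{\tfrac65}\left(X_z^2-\tfrac16\right),\qquad e_2=\sqrt2\,X_zK_z,\qquad e_3=\frac{X_z^2+5K_z^2-1}{2\sqrt5},\\
e_4=\tfrac12\left(X_\perp^2-K_\perp^2\right),\qquad e_5={\bf X}_\perp\cdot{\bf K}_\perp .
\end{gathered}
$$

On using $X^2+K^2=1$, these become traceless quadratic forms. They are orthonormal in the trace inner product, which is proportional to the inner product on $S^5$.

The functions $e_2$ and $e_5$ have $l=1$. The only $l=2$ function in this space is

$$
(2K_z^2-K_\perp^2)/\sqrt6=\sqrt{5/6}\,e_3+\sqrt{1/6}\,e_4 .
$$

The two remaining directions depend only on ${\bf X}$ and have $l=0$. Together with Eq. (6), this gives

$$
\Lambda={\rm diag}\left(1,\tfrac13,\tfrac13,\tfrac{13}{15},\tfrac13\right)-\tfrac{2\sqrt5}{15}\left(e_3e_4^T+e_4e_3^T\right), \tag{9}
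$$

$$
L=\begin{pmatrix}0&-a&0\\a&0&-b\\0&b&0\end{pmatrix}\oplus\begin{pmatrix}0&-2\omega_r^*\\2\omega_r^*&0\end{pmatrix},\qquad a=\sqrt{\tfrac{12}5}\,\omega_z^*,\quad b=\sqrt{\tfrac85}\,\omega_z^* . \tag{10}
$$

In an elongated trap, $\omega_r^*\gg\omega_z^*,\Gamma$, the last two channels decouple. Indeed, their block differs from the normal operator $\Gamma H_{3/5}+L$ by an operator of norm $8\Gamma/15$. Eliminating them therefore changes the longitudinal block by at most

$$
\frac{16\,\Gamma^2/45}{2\omega_r^*-|\Omega|-8\Gamma/15}
$$

in norm, which vanishes as $\omega_r^*\to\infty$. The longitudinal modes are then the eigenvectors of

$$
M=\begin{pmatrix}\Gamma H_1&-a&0\\a&\Gamma H_{1/3}&-b\\0&b&\Gamma H_{1/3}\end{pmatrix}. \tag{11}
$$

The current $e_2$ and the radially averaged stress $e_3$ relax with the same operator, because $1-\frac45\cdot\frac56=\frac13$. This equality leads to our main result, which is proved in Appendix C.

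**For every $\Gamma/\omega_z^*>0$, the spectrum of $M$ in the half-plane ${\rm Re}\,s<0.89\,\Gamma$ consists of exactly three simple eigenvalues. One is real, $s=\gamma_0$, and the others are a pair $s=\gamma\pm i\Omega$. They satisfy**

$$
\sqrt{\tfrac85}\,\omega_z^*<\Omega<2\omega_z^*,\qquad
0<\gamma_0<h_{3/5}\Gamma,\qquad
h_{1/3}\Gamma-\frac{\gamma_0}2\le\gamma\le h_{1/3}\Gamma . \tag{12}
$$

**In particular, $0.538\,\Gamma<\gamma<0.791\,\Gamma$.**

Collisions thus always lower the frequency. Unlike friction acting on a simple oscillator, however, they never drive it to zero. The two limits are

$$
\Gamma\ll\omega_z^*:\qquad \gamma\simeq\frac{\sqrt{1185}-17}{30}\,\Gamma,\qquad \Omega\simeq2\omega_z^*-0.0635\,\frac{\Gamma^2}{\omega_z^*}, \tag{13}
$$

$$
\Gamma\gg\omega_z^*:\qquad \gamma\simeq\frac{\sqrt{33}-1}{6}\,\Gamma,\qquad \Omega\simeq\sqrt{\tfrac85}\,\omega_z^* . \tag{14}
$$

Both frequency bounds in Eq. (12) are therefore sharp. In the second limit $\gamma\gg\Omega$, so the surviving frequency does not produce a visible oscillation.

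Eliminating $\Gamma$ from Eq. (13) gives

$$
2\omega_z^*\simeq\Omega+0.376\,\gamma^2/\Omega .
$$

This relation removes the leading collisional bias from a measurement of $m^*$ without requiring the temperature or the scattering amplitude.

### C. Radial out-of-phase mode

Suppose an eigenvalue of $L$ is separated from the others in its block by much more than $\Gamma$. To leading order, Eq. (7) can then be projected on the corresponding eigenvector. This leaves $\Gamma H_\lambda$, where $\lambda$ is the expectation value of $\Lambda$.

For the radial mode this condition holds throughout the longitudinal crossover. The eigenvectors are $(e_4\mp ie_5)/\sqrt2$, so $\lambda=\frac12(\frac{13}{15}+\frac13)=\frac35$ and

$$
\Omega_r=2\omega_r^*,\qquad \gamma_r=\frac{\sqrt{145}-7}{10}\,\Gamma . \tag{15}
$$

The same argument in degree one gives $\lambda=\frac12(1+\frac13)$ for the spin dipole mode. Table I collects the results. In each case the method of moments overestimates the damping, by 5–12%.

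| Mode | $\lambda$ | Exact $\gamma/\Gamma$ | Method of moments |
|---|---|---|---|
| Longitudinal breathing, $\Gamma\ll\omega_z^*$ | $8/15$ | $0.5808$ | $28/45=0.6222$ |
| Longitudinal breathing, $\omega_z^*\ll\Gamma\ll\omega_r^*$ | $1/3$ | $0.7908$ | $8/9=0.8889$ |
| Radial breathing, $\Gamma\ll\omega_r^*$ | $3/5$ | $0.5042$ | $8/15=0.5333$ |
| Spin dipole, $\Gamma\ll\omega_i^*$ | $2/3$ | $0.4250$ | $4/9=0.4444$ |

*Table I. Damping rates in the limit (5). The exact values are $h_\lambda$ from Eq. (8).*

### D. Finite polarization and temperature

The ratio $\kappa$ vanishes only as $(1-P)^{1/6}$, and it is not small in the experiment [9]. We therefore return to Eq. (3), with both species dynamical, the mean fields included, and $\Gamma$ dependent on position.

Let $\Phi_o$ be the part of a mode that is odd in ${\bf p}$, and let ${\bf u}_\sigma({\bf r})$ be the mean velocities of the two species. We define the counterflow weight

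$$
F=\frac{\int d^3r\,m^*n_\downarrow|{\bf u}_\downarrow-{\bf u}_\uparrow|^2}{T\,(\Phi_o,\Phi_o)} . \tag{16}
$$

For locally displaced Fermi seas the denominator equals $\sum_\sigma\int d^3r\,m_\sigma n_\sigma|{\bf u}_\sigma|^2$. Thus $F=0$ when the species flow together, and $F=1$ when the minority flows through a majority at rest.

Let $\Gamma_0$ be the rate (4) at the largest majority density. Appendix D proves that, in a degenerate normal gas at any polarization, **every mode with $\Omega\ne0$ obeys**

$$
\gamma\ge\frac{12}{4\pi^2-9}\,F\,\Gamma_0\simeq0.394\,F\,\Gamma_0 . \tag{17}
$$

No assumption is made about the shape of the mode or of the trap. The numerator of Eq. (16) is taken over the region where both species are degenerate.

If $P\to1$ at fixed temperature, the minority eventually becomes classical. For $T,E_{F\downarrow}\ll E_F$ and any ratio $T/E_{F\downarrow}$, Appendix D shows that every oscillating mode of the minority block still obeys

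$$
\gamma\ge\Gamma_0/9 . \tag{18}
$$

To compare with the experiment, we take $N_\uparrow=8\times10^4$ [9] and $\omega_z/\omega_r=0.075$ [13]. We approximate the central Fermi energy by $T_F=(6N_\uparrow\omega_r^2\omega_z)^{1/3}$, which gives

$$
\Gamma_0/\omega_z^*\simeq1.3\times10^3\,(T/T_F)^2 .
$$

Equation (12) then implies $\gamma<\Omega$ below $0.034\,T_F$ and $\gamma>\Omega$ above $0.054\,T_F$. These values bracket the threshold reported in Ref. [13]. For the amplitude to remain above $1/e$ after one period, one needs $T<0.022\,T_F$.

The experiment quotes only the upper limit $T\lesssim0.09\,T_F$. Near that limit, Eq. (17) allows a mode at $\Omega\approx2\omega_z^*$ to last one period only if $F\lesssim0.08$, up to corrections from incomplete degeneracy. Within this kinetic theory, a long-lived line therefore requires either a much colder gas or a mode with little counterflow.

## III. Summary and Conclusions

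We have solved the kinetic equation of a trapped degenerate polaron gas at arbitrary collision rate. The solution exists because the collision rate is independent of the polaron density, so that streaming and collisions both preserve the spherical harmonics of the phase-space Fermi surface. In an elongated trap, the longitudinal frequency goes from $2\omega_z^*$ to $\sqrt{8/5}\,\omega_z^*$ without passing through critical damping, and the damping is confined to a narrow range in units of $\Gamma$.

At finite polarization our result is a bound, and we have not calculated the in-phase crossover or identified the line seen in Ref. [9]. The bound shows that adding moments to the calculation of Ref. [13] cannot produce a weakly damped mode dominated by counterflow once $\Gamma_0\gg\Omega$. The radial mode, which remains weakly damped, offers a direct test of the theory through Eq. (15).

## Appendix A: Collision integral

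Let $x=(\varepsilon-\mu)/T$ for either species, and define

$$
n(x)=\frac1{e^x+1},\qquad c(x)=\frac1{2\cosh(x/2)},\qquad Q(x)=\frac{x}{2\sinh(x/2)} .
$$

We use the standard integrals

$$
\begin{gathered}
\int dx'\,c(x')c(x'+x)=Q(x),\qquad \int dx\,Q(x)e^{ix\xi/\pi}=\pi^2{\rm sech}^2\xi,\\
\int dx'\,Q(x-x')c(x')=\tfrac12(\pi^2+x^2)c(x).
\end{gathered} \tag{A1}
$$

Consider a collision that transfers momentum ${\bf q}={\bf p}-{\bf p}'$ and energy $\epsilon=T(x-x')$ to the majority. Energy conservation fixes the angle between ${\bf q}$ and the majority momentum ${\bf p}_1$, so that

$$
\int\frac{d^3p_1}{(2\pi)^3}\,\delta(\epsilon+\varepsilon_1-\varepsilon_1')\,\cdots=\frac{m^2}{4\pi^2q}\int d\varepsilon_1\int\frac{d\phi_1}{2\pi}\,\cdots . \tag{A2}
$$

Here $\phi_1$ is the azimuth about ${\bf q}$. For slow polarons, the lower limit of the energy integral is far below $E_F$. The majority occupation factors then integrate to $\epsilon/(1-e^{-\epsilon/T})$. With the majority in equilibrium, we obtain

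$$
(C\Phi)({\bf p})=\frac{2\Gamma}{\pi^2}\int dx'\,B(x,x')\,p'\left\langle\frac{\Phi({\bf p})-\Phi({\bf p}')}{|{\bf p}-{\bf p}'|}\right\rangle_{\hat{\bf p}'},
$$

$$
B(x,x')=\frac{x-x'}{1-e^{x'-x}}\,\frac{1-n(x')}{1-n(x)}=Q(x-x')\frac{c(x')}{c(x)} ,
$$

with $\Gamma$ given by Eq. (4). The multipole expansion of $1/|{\bf p}-{\bf p}'|$ gives, for angular momentum $l$,

$$
(C_l\Phi)(p)=\frac{2\Gamma}{\pi^2}\int dx'\,B(x,x')\frac{p'}{p_>}\left[\Phi(p)-\frac{(p_</p_>)^l}{2l+1}\Phi(p')\right], \tag{A3}
$$

where $p_<$ and $p_>$ are the smaller and larger of $p$ and $p'$. This holds at any minority degeneracy.

For a degenerate minority, $p'/p\to1$ and $x'$ ranges over the real line. On $\varphi=c\Phi$, the operator then acts as

$$
\Gamma\left[\left(1+\frac{x^2}{\pi^2}\right)\varphi(x)-\frac{2}{\pi^2(2l+1)}\int dx'\,Q(x-x')\varphi(x')\right].
$$

By Eq. (A1), its Fourier transform is $\Gamma H_{1/(2l+1)}$. This establishes Eq. (7).

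## Appendix B: Spectral determinant

Set $\Gamma=1$ and let ${\rm Re}\,s<1$. Consider an invariant block of Eq. (7) with $N$ channels. Since $\Lambda\le1$, and $H_1\ge1$ on odd functions of $\xi$, every eigenfunction in this half-plane is even.

Choose a basis with $L\ell_j=i\Omega_j\ell_j$, and put $\eta_j=\sqrt{1-s+i\Omega_j}$ with ${\rm Re}\,\eta_j>0$. For $\xi>0$ we seek solutions

$$
\psi_j(\xi)=\sum_{k\ge0}c_{j,k}\,{\rm sech}^{\rho_k}\xi,\qquad \rho_k=\eta_j+2k,\qquad c_{j,0}=\ell_j .
$$

The identity $\partial_\xi^2{\rm sech}^\rho\xi=\rho^2{\rm sech}^\rho\xi-\rho(\rho+1){\rm sech}^{\rho+2}\xi$ gives

$$
c_{j,k+1}=\left(\rho_{k+1}^2-1+s-L\right)^{-1}\left[\rho_k(\rho_k+1)-2\Lambda\right]c_{j,k}. \tag{B1}
$$

The inverse exists because ${\rm Re}\,\rho_{k+1}^2>{\rm Re}(1-s)$. The result is a matrix hypergeometric series, of the general kind studied in Ref. [16].

The matrix in Eq. (B1) equals $1-3/(2k)+O(k^{-2})$. Hence the limit

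$$
d_j(s)=\lim_{k\to\infty}k^{3/2}c_{j,k}
$$

exists, and $c_{j,k}=d_jk^{-3/2}+O(k^{-5/2})$. The series therefore converge for $\xi>0$. Their leading terms are independent, so they span the $N$-dimensional space of decaying solutions.

As $\zeta={\rm sech}^2\xi\to1$, one has $\sum_{k\ge1}k^{-3/2}\zeta^k={\rm const}-2\sqrt{\pi(1-\zeta)}+O(1-\zeta)$. The $O(k^{-5/2})$ remainder is differentiable in $\zeta$. It follows that $\psi_j'(0^+)=-2\sqrt\pi\,d_j$. An even eigenfunction exists exactly when a combination of these derivatives vanishes, that is, when

$$
\det\left[d_1(s),\dots,d_N(s)\right]=0 . \tag{B2}
$$

For one channel with $L=0$, the series terminates at $\eta=\nu$, which recovers Eq. (8).

## Appendix C: Spectrum of the longitudinal mode

Set $\Gamma=1$ and abbreviate

$$
\omega=\omega_z^*,\qquad H=H_{1/3},\qquad h=h_{1/3},\qquad W=\tfrac43\,{\rm sech}^2\xi .
$$

Then $H_1=H-W$ and $M=\mathcal H+L$, where $\mathcal H={\rm diag}(H_1,H,H)$. The matrix $L$ has eigenvalues $0$ and $\pm2i\omega$. The spectrum of $M$ therefore lies in the region ${\rm Re}\,s\ge0$, $|{\rm Im}\,s|\le2\omega$.

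For $\psi=(u,v,w)$ and $y=H-s$, the eigenvalue equation reads

$$
(y-W)u=av,\qquad au+yv=bw,\qquad bv+yw=0 . \tag{C1}
$$

### 1. Number of eigenvalues

Let $\Pi$ project each of the three components on the ground state of $H$. It commutes with $L$. On the range of $\Pi$, the quadratic form of $\mathcal H$ is at most $h=0.7907\ldots$, because $H_1\le H$.

On the orthogonal complement, $H\ge1$. Since $H_1\ge1-|\psi_0\rangle\langle\psi_0|$, the quadratic form of $H_1$ there is at least $Z_{1/3}=0.891\ldots$. The off-diagonal blocks of $\mathcal H$, and all of $L$, drop out of the following real part:

$$
{\rm Re}\,\langle(1-2\Pi)\psi,(M-s)\psi\rangle\ge\min\left({\rm Re}\,s-h,\;Z_{1/3}-{\rm Re}\,s\right)\|\psi\|^2 .
$$

The same estimate holds for $M^\dagger$. Hence the strip $h<{\rm Re}\,s<Z_{1/3}$ contains no spectrum for any $\omega$.

The spectral projector for the region to the left of the strip is then continuous in $\omega$ and has constant rank [17]. At $\omega=0$ the eigenvalues in that region are $0,h,h$. The corresponding invariant subspace $\mathcal S$ is therefore always three-dimensional, and its eigenvalues have real part at most $h$.

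### 2. Bounds on the frequency

Let $J={\rm diag}(1,-1,1)$, which represents momentum reversal. The operator $JM$ is self-adjoint. Consequently, an eigenvector with a nonreal eigenvalue satisfies $\langle\psi,J\psi\rangle=0$. This symmetry has been used to show that the small eigenvalues of classical kinetic operators are real [18,19].

For any eigenvector, the last two equations of (C1) give

$$
v=-\frac{y\,w}{b},\qquad u=\frac{(y^2+b^2)\,w}{ab}.
$$

Write $s=\gamma-i\Omega$, and let $d\mu(t)$ be the spectral measure of $H-\gamma$ in the state $w$. Substituting $y=t+i\Omega$ gives

$$
a^2b^2\langle\psi,J\psi\rangle=\int d\mu(t)\left[(t^2+\Omega^2-b^2)^2+(4b^2-a^2)t^2+a^2(b^2-\Omega^2)\right]. \tag{C2}
$$

Since $4b^2-a^2=4\omega^2$, every term is nonnegative when $|\Omega|\le b$. The integral could then vanish only if $|\Omega|=b$ and $\mu$ were concentrated at $t=0$. In that case $u=0$, and Eq. (C1) forces $v=w=0$.

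Thus $\langle\psi,J\psi\rangle>0$ for every eigenvector with $|\Omega|\le b$. In particular, every nonreal eigenvalue has $|\Omega|>b$, and $J$ is positive on every eigenspace with a real eigenvalue.

It remains to show that a nonreal pair exists. The spectral projector on $\mathcal S$ is self-adjoint with respect to the form $\langle\cdot,J\cdot\rangle$, so this form is nondegenerate on $\mathcal S$. By continuity it keeps its signature at $\omega=0$, which is $(+,-,+)$.

Suppose all three eigenvalues were real for some $\omega>0$. There could be no Jordan block, since the eigenvector of such a block has $\langle\psi,J\psi\rangle=0$. Distinct eigenspaces would be $J$-orthogonal. The form would then be positive on all of $\mathcal S$, which contradicts its signature. As $M$ is real, $\mathcal S$ contains one conjugate pair and one real eigenvalue.

Finally, $|\Omega|=2\omega$ would require $\psi$ to be a single function of $\xi$ times an eigenvector of $L$ with eigenvalue $\pm2i\omega$. All three components of such a vector are nonzero. The function would then be an eigenfunction of both $H$ and $H-W$ with the same eigenvalue, which is impossible because $W>0$. Hence $b<|\Omega|<2\omega$.

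### 3. Bounds on the damping

For real $s<h$, eliminating $v$ and $w$ from Eq. (C1) gives

$$
u=g(H-s)Wu,\qquad g(y)=\frac{2}{5y}+\frac35\,\frac{y}{y^2+4\omega^2}.
$$

Thus $s$ is an eigenvalue whenever the compact positive operator $G(s)=W^{1/2}g(H-s)W^{1/2}$ has norm one. Note that $2/(5y)<g(y)<1/y$ for $y>0$.

By the Birman–Schwinger principle, $\|W^{1/2}(H-s)^{-1}W^{1/2}\|=1/\theta$ when $s$ is the ground-state energy of $H-\theta W=H_{(1+2\theta)/3}$. Taking $\theta=1$ and $\theta=2/5$ gives

$$
\|G(0)\|<1<\|G(h_{3/5})\|.
$$

By continuity there is a real eigenvalue in $(0,h_{3/5})$, and it must be $\gamma_0$.

Now evaluate the trace of $M$ on $\mathcal S$ in an orthonormal basis. Its real part is the trace of $\mathcal H$ over three orthonormal vectors. By Ky Fan's principle [20], this is at least the sum of the three lowest eigenvalues of $\mathcal H$:

$$
\gamma_0+2\gamma\ge0+h+h .
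$$

This completes the proof of Eq. (12). The lower constant is $h_{1/3}-h_{3/5}/2=0.5386\ldots$.

### 4. Limiting cases

For $\omega\to0$, treat $L$ as a perturbation of the doubly degenerate level $h$ of $\mathcal H$. Its restriction to that level has eigenvalues $\pm ib$, which gives Eq. (14).

For $\omega\to\infty$, write $M=L+H-We_1e_1^T$. The eigenvectors of $L$ with eigenvalues $2i\omega$, $0$, and $-2i\omega$ have weights $3/10$, $2/5$, and $3/10$ on $e_1$. Projection on the first gives $H-\frac3{10}W=H_{8/15}$. Including the other two at second order gives

$$
s=2i\omega+h_{8/15}+\frac3{10}\langle W^2\rangle\left(\frac{2/5}{2i\omega}+\frac{3/10}{4i\omega}\right)+O(\omega^{-2}).
$$

In the ground state of $H_{8/15}$,

$$
\langle W^2\rangle=\frac{16}9\,\frac{4\nu(\nu+1)}{(2\nu+1)(2\nu+3)},\qquad \nu(\nu+1)=\frac{16}{15}.
$$

The frequency shift is $-33\langle W^2\rangle/(400\,\omega)\simeq-0.0635/\omega$, which gives Eq. (13).

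## Appendix D: General damping bounds

### 1. Reduction to the odd sector

Let $s\Phi=(L+C)A\Phi$ with $s$ nonreal, and let $R$ reverse ${\bf p}$. The operator $R$ commutes with $A$ and $C$ and anticommutes with $L$, so $R(L+C)$ is Hermitian. Both inner products in

$$
s\,(A\Phi,R\Phi)=(A\Phi,R(L+C)A\Phi)
$$

are therefore real, and hence $(A\Phi,R\Phi)=0$.

The odd part $\Phi_o$ carries no density, so $A\Phi_o=\Phi_o$. It follows that $(A\Phi,\Phi)=2(\Phi_o,\Phi_o)$. Also $\Phi_o\ne0$, since otherwise $s$ would be an eigenvalue of $C$ and hence real.

Collisions conserve each density, so $CA=C$. The real part of the mode equation then gives $\gamma\,(A\Phi,\Phi)=(\Phi,C\Phi)$. Therefore

$$
\gamma\ge\frac{(\Phi_o,C\Phi_o)}{2(\Phi_o,\Phi_o)} . \tag{D1}
$$

### 2. Arbitrary minority degeneracy

Apply Eq. (A3) with $l=1$ to the positive function $\Phi(p)=p$. The bracket is positive for $p'<p$ and equals $2p/3$ for $p'>p$. In the latter range, $B\ge(x'-x)/(e^{x'-x}-1)$. Thus

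$$
C_1p\ge\frac{2\Gamma}{\pi^2}\cdot\frac{\pi^2}6\cdot\frac{2p}3=\frac{2\Gamma}9\,p .
$$

The gain kernel $\mathcal G$ of $C_1$ is nonnegative and symmetric. The Cauchy–Schwarz inequality then gives $(\Phi,\mathcal G\Phi)\le(\Phi,[\mathcal Gp/p]\,\Phi)$, so $C_1\ge2\Gamma/9$. The gain kernels for $l>1$ are nonnegative and pointwise smaller, so the same bound holds for them. Odd functions contain only $l\ge1$, and Eq. (D1) yields Eq. (18).

### 3. Arbitrary polarization

Where both species are degenerate, Eq. (A2) applies to each of them. With $\mathcal N=m^*k_\downarrow/(2\pi^2)$ and $x_1'=x_1+x-x'$, it gives

$$
(\Phi,C\Phi)=\int d^3r\,\frac{\mathcal NT\Gamma}{\pi^2}\int dx\,dx'dx_1\,c(x)c(x')c(x_1)c(x_1')\left\langle|\Delta\Phi|^2\right\rangle , \tag{D2}
$$

where

$$
\Delta\Phi=\Phi_\downarrow({\bf p})+\Phi_\uparrow({\bf p}_1)-\Phi_\downarrow({\bf p}')-\Phi_\uparrow({\bf p}_1').
$$

The average is uniform over $q\in[0,2k_\downarrow]$, over $\hat{\bf q}$, and over the two independent azimuths about ${\bf q}$. Since $\langle q^2\rangle=4k_\downarrow^2/3$,

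$$
\begin{gathered}
\langle\hat{\bf p}\cdot\hat{\bf p}'\rangle=\tfrac13,\qquad \langle\hat{\bf p}_1\cdot\hat{\bf p}_1'\rangle=1-\tfrac23\kappa^2,\\
\langle\hat{\bf p}\cdot\hat{\bf p}_1'\rangle=\langle\hat{\bf p}'\cdot\hat{\bf p}_1\rangle=-\langle\hat{\bf p}\cdot\hat{\bf p}_1\rangle=-\langle\hat{\bf p}'\cdot\hat{\bf p}_1'\rangle=\tfrac13\kappa .
\end{gathered}
$$

Different positions, angular momenta, and parities in $x$ contribute separately and nonnegatively to Eq. (D2). For a lower bound we keep only the terms

$$
\Phi_\sigma=\sqrt3\,\hat p_i\,\varphi_\sigma(x)/c(x)
$$

with $\varphi_\sigma$ even, for each direction $i$. Let $\psi_\sigma$ be the Fourier transform of $\varphi_\sigma$. By Eq. (A1), the integrand of the spatial integral becomes

$$
\mathcal NT\Gamma\left\langle\psi,\left(1-\partial_\xi^2-2\Lambda'\,{\rm sech}^2\xi\right)\psi\right\rangle,\qquad
\Lambda'=1-\frac23\begin{pmatrix}1&-\kappa\\-\kappa&\kappa^2\end{pmatrix},
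$$

with $\psi=(\psi_\downarrow,\psi_\uparrow)$.

One eigenvalue of $\Lambda'$ is $1$, which expresses momentum conservation. We drop its nonnegative contribution. The other is $\lambda=(1-2\kappa^2)/3$, with amplitude $\chi=(\psi_\downarrow-\kappa\psi_\uparrow)/\sqrt{1+\kappa^2}$.

The mean velocities satisfy $\langle\psi_0,\psi_\sigma\rangle=k_\sigma u_{\sigma i}/(\sqrt3\,T)$. The Cauchy–Schwarz inequality gives

$$
\langle\chi,H_\lambda\chi\rangle\ge\frac{|\langle\psi_0,\chi\rangle|^2}{S},\qquad S=\langle\psi_0,H_\lambda^{-1}\psi_0\rangle .
$$

Summing over $i$ and using $\mathcal Nk_\downarrow^2/3=m^*n_\downarrow$, we find

$$
(\Phi_o,C\Phi_o)\ge\frac1T\int d^3r\,\frac{\Gamma\,m^*n_\downarrow|{\bf u}_\downarrow-{\bf u}_\uparrow|^2}{(1+\kappa^2)S}. \tag{D3}
$$

We evaluate $S$ as in the exact theory of uniform transport [2,3,21]. The associated Legendre functions obey

$$
H_\lambda P_n^1(\tanh\xi)=[n(n+1)-2\lambda]\,{\rm sech}^2\xi\;P_n^1(\tanh\xi).
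$$

Their squared norms with weight ${\rm sech}^2\xi$ are $2n(n+1)/(2n+1)$. Their squared overlaps with $\psi_0$ are $2$ for odd $n$ and $0$ for even $n$. Hence

$$
(1+\kappa^2)S=\sum_{n\ \rm odd}\frac{2n+1}{n(n+1)}\,\frac{1+\kappa^2}{n(n+1)-2+\frac43(1+\kappa^2)} .
$$

The $n=1$ term is $9/8$. For $n\ge3$ and $\kappa\le1$, the last fraction is less than $2/[n(n+1)]$. Therefore

$$
(1+\kappa^2)S<\frac98+2\sum_{n\ge3,\ \rm odd}\left[\frac1{n^2}-\frac1{(n+1)^2}\right]=\frac{4\pi^2-9}{24}.
$$

Combining this with Eqs. (D1) and (D3), and using $\Gamma({\bf r})\ge\Gamma_0$, proves Eq. (17).

## References

[1] A. A. Abrikosov and I. M. Khalatnikov, Rep. Prog. Phys. **22**, 329 (1959).

[2] G. A. Brooker and J. Sykes, Phys. Rev. Lett. **21**, 279 (1968).

[3] H. Højgaard Jensen, H. Smith, and J. W. Wilkins, Phys. Lett. A **27**, 532 (1968).

[4] C. J. Pethick and A. Schwenk, Phys. Rev. C **80**, 055805 (2009).

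[5] P.-L. Taillat and H. Kurkjian, arXiv:2607.07041.

[6] H. Kurkjian, arXiv:2512.17379.

[7] R. Combescot and S. Giraud, Phys. Rev. Lett. **101**, 050404 (2008).

[8] C. Lobo, A. Recati, S. Giorgini, and S. Stringari, Phys. Rev. Lett. **97**, 200403 (2006).

[9] S. Nascimbène *et al.*, Phys. Rev. Lett. **103**, 170402 (2009).

[10] G. M. Bruun, A. Recati, C. J. Pethick, H. Smith, and S. Stringari, Phys. Rev. Lett. **100**, 240406 (2008).

[11] A. Recati and S. Stringari, Phys. Rev. A **82**, 013635 (2010).

[12] M. Narushima, S. Watabe, and T. Nikuni, arXiv:1705.01863.

[13] J. Hofmann, F. Chevy, O. Goulko, and C. Lobo, Phys. Rev. A **97**, 033613 (2018); arXiv:1712.02181.

[14] T. Lepers, D. Davesne, S. Chiacchiera, and M. Urban, Phys. Rev. A **82**, 023609 (2010).

[15] S. Chiacchiera, T. Lepers, D. Davesne, and M. Urban, Phys. Rev. A **84**, 043634 (2011).

[16] J. A. Tirao, Proc. Natl. Acad. Sci. USA **100**, 8138 (2003).

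[17] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chap. IV.

[18] F. Hérau, M. Hitrik, and J. Sjöstrand, J. Inst. Math. Jussieu **10**, 567 (2011).

[19] V. Robbe, arXiv:1410.8738.

[20] K. Fan, Proc. Natl. Acad. Sci. USA **35**, 652 (1949).

[21] W. J. Mullin and K. Miyake, J. Low Temp. Phys. **53**, 313 (1983).
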